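\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Op}{\mathfrak{Op}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\argsh}{argsh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\OM}{\mathcal{O}_M}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bpsi}{\overline{\psi}}
\newcommand{\jb}[1]{\langle #1\rangle}

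\title{\textbf{Necessary and sufficient conditions for the symbol calculus on manifolds with linearization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levy attached to an $S_\sg$-linearization of a non-compact manifold, $0\le\sg\le1$, a global class of pseudodifferential operators. He proved a composition theorem under an additional hypothesis $(C_\sg)$ and $L^2$-continuity under another one, $(H_V)$, and left open whether the latter is needed. We determine exactly, among all polynomially bounded linearizations and for Hermitian bundles of any rank, those for which the symbol calculus holds. As a consequence, for $\sg>0$ the composition theorem is true for every $S_\sg$-linearization, with an expansion that gains a full order in both variables at each step. For $\sg=0$ it can fail, even for the exponential map of a connection on $\R^3$, and it holds if and only if two explicit and independent inequalities are satisfied. For every $\sg$ and every $S_\sg$-linearization, operators of order zero are bounded on $L^q$, $1<q<\infty$.
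\end{abstract}

\tableofcontents

\section{Introduction}

To give an operator on a manifold a complete symbol, one needs a rule that turns a pair of points into a tangent vector. Such rules are the linearizations of Bokobza-Haggiag \cite{Bokobza}. The resulting calculus was developed by Widom \cite{Widom} and Safarov \cite{Safarov}, and more recently, for the Weyl ordering, by Derezi\'nski, Latosi\'nski and Siemssen \cite{DLS} and Andersson et al.\ \cite{AMOPS}. Its asymptotic formulas depend only on the germ of the linearization along the diagonal.

If one asks for an exact bijection between symbols and operators, with estimates up to infinity, the whole linearization matters. Levy \cite{Levy} built such a theory on manifolds with global normal coordinates. His quantization map is defined for all polynomially bounded linearizations ($\OM$-linearizations), and his symbol spaces $S^{l,m}_\sg$ interpolate between the uniform H\"ormander classes ($\sg=0$) and the $SG$ classes ($\sg=1$). His main result \cite[Theorem 4.47]{Levy} states that the corresponding operators form a $*$-algebra $\Psi^\infty_\sg$, with an asymptotic product formula, provided that the linearization belongs to the smaller class of $S_\sg$-linearizations and satisfies a further hypothesis $(C_\sg)$. The comparison with the standard calculus and the $L^2$-continuity \cite[Propositions 4.33 and 4.36]{Levy} are obtained under a different hypothesis $(H_V)$. Whether $L^2$-continuity holds without it is left open in \cite[Section 6]{Levy}. We know of no later work that weakens either hypothesis.

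Sufficient conditions are known in neighbouring settings. Lauter, Monthubert and Nistor \cite{LMN} construct algebras of rapidly decreasing kernels on groupoids from length functions of polynomial growth. Iftimie, M\u antoiu and Purice \cite{IMP} obtain a gauge covariant calculus from bounds on the magnetic flux through triangles. Esposito and Ruzhansky \cite{ER} allow the base point of the symbol to depend nonlinearly on the two variables of the kernel, while the phase remains linear. Both the triangle inequality and the holonomy of triangles appear below, as parts of a condition that is also necessary.

The aim of this paper is to find the exact range of validity of the composition theorem.

In section 2 we recall the setting. A linearization is written in a frame as $y=\psi(x,\zeta)$, or $\zeta=\bpsi(x,y)$. We consider its Jacobian matrix $J=d_\zeta\psi$, its addition law $r$, the parallel transport $\tau$ and the holonomy $\omega$ of triangles, and we define in terms of these a scale of conditions $(T_p)$, $0\le p\le\infty$. Section 3 contains the one estimate on oscillatory integrals that we need.

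Section 4 contains the results. The main one is Theorem \ref{main}: for an arbitrary $\OM$-linearization, the normal symbol map $\sg_0$ satisfies
$$
\sg_0(AB)-\sg_0(A)\,\sg_0(B)\in S_\sg^{l+l'-1,\,m+m'-1}\qquad\text{for all } A\in\Psi_\sg^{l,m},\ B\in\Psi_\sg^{l',m'}
$$
\emph{if and only if} $(T_1)$ holds, and there is then a complete expansion (Theorem \ref{compo}). We also characterize stability under adjoints and equality with the standard calculus. For $S_\sg$-linearizations the outcome is Theorem \ref{Ssigma}:
\begin{itemize}
\item If $\sg>0$, both $(C_\sg)$ and $(H_V)$ can be deleted. The operators form a $*$-algebra, which is the standard one in every frame, and the $j$-th term of the product formula has order $(l+l'-j,m+m'-j)$.
\item If $\sg=0$, the operators form an algebra if and only if, for some $C$ and $L$,
\begin{equation}\label{two}
|J(x,\zeta)^{-1}|\le C\jb\zeta^L\qquad\text{and}\qquad \jb{\bpsi(x,z)}\le C\jb{\bpsi(x,y)}^L\jb{\bpsi(y,z)}^L .
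\end{equation}
\item For every $\sg$, operators of order $(0,0)$ are bounded on $L^q$, $1<q<\infty$. This answers Levy's question.
\end{itemize}

In section 5 we show that neither inequality in (\ref{two}) implies the other, that they allow algebras different from the standard one, and that they can fail for the exponential map of a connection.

\section{Linearizations and tempered functions}

\subsection{Definitions and notations}

\begin{assum}
Throughout, $\sg\in[0,1]$, $(M,\exp,E,d\mu)$ has an $S_\sg$-bounded geometry and $\psi$ is an $\OM$-linearization, in the sense of \cite{Levy}.
\end{assum}

We fix a frame. It identifies $M$ with $\R^n$, the Hermitian bundle $E$ with $\R^n\times\C^d$, and the rapidly decaying sections with $\Sc=\Sc(\R^n,\C^d)$. Only the following data will be used.
\begin{itemize}
\item A smooth map $\psi:\R^{2n}\to\R^n$ such that each $\psi(x,\cdot)$ is a diffeomorphism, with inverse $\bpsi(x,\cdot)$. We put $J:=d_\zeta\psi$. One has $\psi(x,0)=x$ and $J(x,0)=1$, so $\det J>0$.
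\item A smooth map $\tau:\R^{2n}\to U(d)$ with $\tau(x,0)=1$. It is the inverse parallel transport $(\tau_1^{z,\mathfrak b})^{-1}$ of \cite{Levy}.
\item The density $d\mu=\mu(x)dx$, with $\del^\alpha\mu^{\pm1}=O(\jb x^{-\sg|\alpha|})$, where $\jb x:=(1+|x|^2)^{1/2}$.
\end{itemize}
The maps $\psi$, $\bpsi$, $\tau$ are in $\OM$: each of their derivatives is polynomially bounded in all variables. The \emph{standard} case is $\psi(x,\zeta)=x+\zeta$, $\tau=1$.

The constants $C,c>0$ and the exponent $L$ may change from line to line. We write $D:=(2\pi i)^{-1}\del$ and $j\wedge p:=\min(j,p)$. On any Euclidean space, $\chi$ denotes a smooth, radial and radially nonincreasing function, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$.

The space $S^{l,m}_\sg$ consists of the smooth matrix functions $a$ such that
$$
|\del_x^\alpha\del_\theta^\beta a(x,\theta)|\le C_{\alpha\beta}\jb x^{\sg(l-|\alpha|)}\jb\theta^{m-|\beta|}.
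$$
Put $\wh a(x,\zeta):=\int e^{-2\pi i\theta\cdot\zeta}a(x,\theta)\,d\theta$. Integration by parts shows that, for every $\eps>0$ and all $\alpha,\beta,K$,
\begin{equation}\label{decay}
|\del_x^\alpha\del_\zeta^\beta\wh a(x,\zeta)|\le C\jb x^{\sg(l-|\alpha|)}\jb\zeta^{-K}\qquad(|\zeta|\ge\eps).
\end{equation}
These estimates hold with $\eps=0$ exactly when $a\in S_\sg^{l,-\infty}:=\bigcap_mS_\sg^{l,m}$. In particular $\wh a(x,\cdot)$ is a compactly supported distribution plus a Schwartz function, so it can be paired with functions in $\OM$. We write such pairings as integrals. The normal quantization of \cite{Levy} is
\begin{equation}\label{op}
\Op(a)v(x)=\int\wh a(x,\zeta)\,v_x(\zeta)\,d\zeta=\int a(x,\theta)\,\wh{v_x}(\theta)\,d\theta,\qquad v_x(\zeta):=\tau(x,\zeta)\,v(\psi(x,\zeta)).
\end{equation}
For fixed $x$, the map $v\mapsto v_x$ is an automorphism of $\Sc$. So if $Av(x)=\int k(x,\zeta)v_x(\zeta)d\zeta$, then $k$ is determined by $A$, and we call it the \emph{reduced kernel} of $A$. We set $\Psi^{l,m}_\sg:=\Op(S^{l,m}_\sg)$, $\Psi^\infty_\sg:=\bigcup_{l,m}\Psi^{l,m}_\sg$ and $\sg_0:=\Op^{-1}$. These objects do not depend on the frame \cite{Levy}. In the standard case we write $\Psi^{l,m}_{\sg,std}$.

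The following is \cite[Definition 4.24]{Levy}, with the exponents merged into one.

\begin{defn}\label{defS}
The linearization is an \emph{$S_\sg$-linearization} if there are $\kappa\ge0$ and a smooth map $P:\R^{2n}\to GL_n(\R)$ such that

\noindent $(i)$ $|\del^\nu\psi|\le C_\nu\jb x^{-\sg(|\nu|-1)}\jb\zeta^{\kappa|\nu|}$ for all $2n$-multi-indices $\nu\ne0$;

\noindent $(ii)$ $\bpsi(\psi(x,\zeta),x)=-P(x,\zeta)\zeta$ and $P(x,0)=1$;

\noindent $(iii)$ $|\del^\nu g|\le C_\nu\jb x^{-\sg|\nu|}\jb\zeta^{\kappa|\nu|}$ for all $\nu$ and for $g=P,\,P^{-1},\,\tau$.
\end{defn}

For such linearizations, all the $\lambda$-quantizations of \cite{Levy}, including Weyl's when it is defined, give the same spaces $\Psi^{l,m}_\sg$ \cite[Theorem 4.30]{Levy}. About $(C_\sg)$ and $(H_V)$ we only need to know that each of them requires, among other things, that $J$ and $J^{-1}$ be bounded.

\subsection{Tempered functions}

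\begin{defn}
A function $g(x,w)$ on $\R^n\times\R^{n'}$ is \emph{moderate} if $|g(x,w)|\le C\jb w^L$, uniformly in $x$. For $l\in\R$ and $p\in\N\cup\{\infty\}$, the space $\T^l_p$ consists of the smooth functions such that
$$
|\del_x^\alpha\del_w^\nu g(x,w)|\le C_{\alpha\nu}\,\jb x^{\sg(l-|\alpha|-|\nu|\wedge p)}\jb w^{L_{\alpha\nu}}\qquad\text{for all }\alpha,\nu .
$$
We put $\T^l:=\T^l_0$ and $\D_p:=\{g\in\T^0: d_wg\in\T^0_p\}$.
\end{defn}

The values may be scalars, vectors or matrices. We have $\D_0=\T^0$, and for $\sg=0$ all these spaces coincide. By the Leibniz rule, $\T^l_p\T^{l'}_p\subset\T^{l+l'}_p$, and the inverse of a matrix in $\T^0_p$ is in $\T^0_p$ as soon as it is moderate. If $g\in\D_p$, then $d_xg\in\T^0_p$. If $g(x,0)=1$, Taylor's formula shows that $g\in\T^0_1$ if and only if $g-1\in\T^{-1}$. We set
$$
F(x,\zeta):=\psi(x,\zeta)-x,\qquad G(x,h):=\bpsi(x,x+h).
$$

\begin{lem}\label{subst}
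(i) If $f\in\T^l_p$ (resp.\ $\D_p$) and $g,s\in\D_p$, then $f(x+g,s)\in\T^l_p$ (resp.\ $\D_p$).

\noindent (ii) Suppose that $F\in\D_p$ and that $J^{-1}$ is moderate. If $g,h\in\D_p$ and $s:=\bpsi(x+g,x+h)$ is moderate, then $s\in\D_p$.
\end{lem}

\begin{proof}
$(i)$ Peetre's inequality gives $\jb{x+g}^t\le C\jb x^t\jb w^L$ for each real $t$. With the chain rule this settles the case $p=0$. In general, $\del_w^\nu[f(x+g,s)]$ is a sum of products of $(\del^\alpha_x\del_w^\beta f)(x+g,s)$ with $|\alpha|+|\beta|$ factors $\del_w^{\nu_i}g$ or $\del_w^{\nu_i}s$, where $\nu_i\neq0$ and $\sum\nu_i=\nu$. Such a product is in $\T^{l-e}$ with
$$
e=|\alpha|+|\beta|\wedge p+\textstyle\sum_i(|\nu_i|-1)\wedge p\ \ge\ |\nu|\wedge p .
$$
For $f\in\D_p$, apply this to $d_xf,d_wf\in\T^0_p$.

$(ii)$ We have $J^{-1}\in\T^0_p$. Differentiating $F(x+g,s)=h-g$ gives
$$
d_ws=J^{-1}\big(d_w(h-g)-d_xF\,d_wg\big),\qquad d_xs=J^{-1}\big(d_x(h-g)-d_xF\,(1+d_xg)\big),
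$$
with $J^{-1}$ and $d_xF$ evaluated at $(x+g,s)$. Suppose that the derivatives of $s$ of order $\le j$ satisfy the estimates of $\D_p$, which is the hypothesis when $j=0$. The proof of $(i)$ then gives the estimates of $\T^0_p$ for $d_ws$ and of $\T^{-1}$ for $d_xs$, up to order $j$. These are the estimates of $\D_p$ up to order $j+1$.
\end{proof}

From now on $k$, $k_1$, $k_2$ denote real Schwartz functions on $\R^n$, and $\|k\|_L:=\max_{|\beta|\le L}\sup\jb\zeta^L|\del^\beta k|$.

\begin{lem}\label{mult}
Let $\eps\ge0$ and let $g(x,\zeta)$ be smooth. If $k(\zeta)g(x,\zeta)$ satisfies the estimates (\ref{decay}) for every $k$, then $g$ satisfies the estimates of $\T^l$ on $\{|\zeta|\ge\eps\}$.
\end{lem}

\begin{proof}
Fix $\alpha,\beta$. The continuous linear maps $k\mapsto\jb x^{\sg(|\alpha|-l)}\del_x^\alpha\del^\beta_\zeta(kg)(x,\zeta_0)$, indexed by $x$ and $|\zeta_0|\ge\eps$, are pointwise bounded. By the Banach--Steinhaus theorem they are all bounded by one seminorm $C\|k\|_L$. Take $k=\chi(\cdot-\zeta_0)$.
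\end{proof}

\subsection{The hypotheses $(T_p)$}

With $y=\psi(x,\zeta)$ and $z=\psi(y,\zeta')$, we define the addition law, the inversion and the holonomy by
$$
r(x,\zeta,\zeta'):=\bpsi(x,z),\qquad \iota(x,\zeta):=\bpsi(y,x),\qquad \omega(x,\zeta,\zeta'):=\tau(x,\zeta)\,\tau(y,\zeta')\,\tau(x,r)^{-1}.
$$
We regard $r$ and $\omega$ as functions of $x$ and $w=(\zeta,\zeta')$. Thus (\ref{two}) says that $J^{-1}$ and $r$ are moderate. The functions $\rho:=r-\zeta-\zeta'$ and $\omega-1$ vanish when $\zeta=0$ and when $\zeta'=0$, and
\begin{equation}\label{dr}
d_{\zeta'}r=J(x,r)^{-1}J(y,\zeta').
\end{equation}
Finally, $\Ad\tau$ is the linear map $e\mapsto\tau e\tau^{-1}$ on matrices.

\begin{defn}
The hypothesis $(T_p)$ is satisfied if $F,r\in\D_p$ and $\omega,\Ad\tau\in\T^0_p$.
\end{defn}

Taking $\zeta'=0$ in (\ref{dr}), we see that $(T_0)$ implies $J^{-1}\in\T^0$. It then follows from (\ref{dr}) that $(d_{\zeta'}r)^{-1}$ is moderate.

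\begin{lem}\label{auto}
(i) If $F\in\D_p$ and $J^{-1}$, $r$ are moderate, then $r\in\D_p$. If moreover $\tau\in\T^0_p$, then $(T_p)$ holds.

\noindent (ii) If $\sg>0$ and $J-1\in\T^{-1}$, then $J^{-1}$, $G$, $r$ and $\iota$ are moderate.
\end{lem}

\begin{proof}
$(i)$ Apply Lemma \ref{subst} $(ii)$ with $g=0$ and $h=F(x,\zeta)+F(y,\zeta')$, and then Lemma \ref{subst} $(i)$ to the factors of $\omega$.

$(ii)$ We have $|J-1|+|F-\zeta|\le C_0\jb x^{-\sg}\jb\zeta^{L_0}$. Where the right side is at most $1/2$, $|J^{-1}|\le2$. Elsewhere $\jb x\le C\jb\zeta^{L_0/\sg}$, and $J^{-1}=d_y\bpsi(x,\psi(x,\zeta))$ is bounded by a power of $\jb\zeta$ because $\psi,\bpsi\in\OM$.

If $C_0\jb x^{-\sg}(|h|+2)^{L_0}\le1$, the map $\zeta\mapsto h+\zeta-F(x,\zeta)$ sends the closed unit ball centred at $h$ into itself. By Brouwer's theorem it has a fixed point, which must be $G(x,h)$. So $|G-h|\le1$. Otherwise $\jb x\le C\jb h^{L_0/\sg}$, and we use $\bpsi\in\OM$ again. Hence $G$ is moderate, and so are $r=G(x,F(x,\zeta)+F(y,\zeta'))$ and $\iota=G(y,-F(x,\zeta))$.
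\end{proof}

\section{Amplitudes and oscillatory integrals}

\begin{defn}
An \emph{amplitude} of order $(l,m,m')$ is a smooth matrix function $f(x,w,\zeta,\xi,\theta)$, where $\zeta,\xi,\theta\in\R^n$ and $w$ is a parameter, such that
$$
|\del_x^\alpha\del_{w,\zeta}^\nu\del_\theta^\beta\del_\xi^\gamma f|\le C_{\alpha\nu\beta\gamma}\jb x^{\sg(l-|\alpha|)}\jb{w,\zeta}^{L_{\alpha\nu\beta}}\jb\xi^{m-|\gamma|}\jb\theta^{m'-|\beta|},
$$
with $L_{\alpha\nu\beta}$ independent of $\gamma$. A \emph{phase} is an $\R^n$-valued function $\Phi(x,w,\zeta)\in\T^0$ such that $\Phi(x,w,0)=0$ and $d_\zeta\Phi$ has a moderate inverse.
\end{defn}

Let $\varphi_0:=\chi$ and $\varphi_j(\xi):=\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$ for $j\ge1$. We set
$$
\wh f_j:=\int e^{-2\pi i\xi\cdot\zeta}\varphi_j(\xi)f\,d\xi,\qquad I(f,\Phi)(x,w,\theta):=\sum_{j\ge0}\int e^{2\pi i\theta\cdot\Phi}\,\wh f_j\,d\zeta .
$$
When $f=a(x,\xi)g(x,w,\zeta,\theta)$, this is the pairing $\int\wh a\,g\,e^{2\pi i\theta\cdot\Phi}d\zeta$.

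\begin{lem}\label{osc}
The series converges, $I(\zeta^\alpha f,\Phi)=I(D_\xi^\alpha f,\Phi)$, and
$$
|\del_x^\alpha\del_w^\nu\del_\theta^\beta I(f,\Phi)|\le C_{\alpha\nu\beta}\jb x^{\sg(l-|\alpha|)}\jb w^{L_{\alpha\nu\beta}}\jb\theta^{m+m'-|\beta|}.
$$
The estimates are uniform when those of $f$ and $\Phi$ are.
\end{lem}

\begin{proof}
Put $\Lambda:=\jb x^{\sg l}\jb\theta^{m'}$. Integration by parts in $\xi$ gives, for every $K$,
\begin{equation}\label{dyadic}
|\del_\zeta^\nu\wh f_j|\le C_{\nu K}\,\Lambda\jb w^{L_\nu}\,2^{j(m+n+|\nu|)}\jb{2^j\zeta}^{-K}.
\end{equation}
Here the growth of $f$ in $\zeta$ has been absorbed by $\jb\zeta\le\jb{2^j\zeta}$, which is possible because it does not depend on $\gamma$.

We estimate the $j$-th term $I_j$ in two ways. The vector fields $X_i:=\sum_q((d_\zeta\Phi)^{-1})_{qi}\del_{\zeta_q}$ have coefficients in $\T^0$, and
$$
\big(1-(2\pi)^{-2}\textstyle\sum_iX_i^2\big)e^{2\pi i\theta\cdot\Phi}=\jb\theta^2e^{2\pi i\theta\cdot\Phi}.
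$$
Using this $K$ times and integrating by parts, we get $|I_j|\le C\Lambda\jb w^L2^{jm}(2^j/\jb\theta)^{2K}$. On the other hand, the identity $e^{-2\pi i\xi\cdot\zeta}=\jb\xi^{-2K}(1-(2\pi)^{-2}\Delta_\zeta)^Ke^{-2\pi i\xi\cdot\zeta}$ shows that $\wh f_j=\sum_{|\nu|\le2K}\del_\zeta^\nu\wh{(f_\nu)}_j$, with amplitudes $f_\nu$ of order $(l,m-2K,m')$. Move these derivatives to $e^{2\pi i\theta\cdot\Phi}$ and apply (\ref{dyadic}) to $f_\nu$. Altogether,
\begin{equation}\label{Ij}
|I_j|\le C\Lambda\jb w^L\,2^{jm}\min\big(2^j/\jb\theta,\ \jb\theta/2^j\big)^{2K}.
\end{equation}
For $2K>|m|$ the series converges locally uniformly and is bounded by $C\Lambda\jb w^L\jb\theta^m$. This is the estimate without derivatives.

The $j$-th partial sums of $I(\zeta_if,\Phi)$ and $I(D_{\xi_i}f,\Phi)$ differ by an integral like $I_j$, with $\varphi_j$ replaced by $2^{-j}(D_i\chi)(2^{-j}\xi)$. It tends to $0$ by the proof of (\ref{Ij}), and the identity follows.

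Write $\Phi=\sum_q\zeta_q\Phi_q$ with $\Phi_q\in\T^0$. If $\del$ is a derivative in $x$, $w$ or $\theta$, termwise differentiation and the identity just proved give
$$
\del I(f,\Phi)=I(\del f,\Phi)+2\pi i\sum_qI\big(\del(\theta\cdot\Phi_q)\,D_{\xi_q}f,\Phi\big).
$$
In each amplitude on the right, an $x$-derivative has lowered $l$ by one and preserved $m+m'$, a $\theta$-derivative has done the reverse, and a $w$-derivative has preserved both. We conclude by induction.
\end{proof}

We shall use the lemma twice in succession. Let $w=(\zeta,\zeta')$ and $a\in S_\sg^{l,m}$. Let $f(x,\zeta,\zeta',\xi')$ be an amplitude of order $(l',m',0)$, independent of $\theta$, with parameter $\zeta$ and integration variables $\zeta',\xi'$. Let $s(x,w)\in\T^0$ be such that $s(x,\zeta,0)=\zeta$ and $d_{\zeta'}s$ has a moderate inverse. Then $s-\zeta$ is a phase, and $a(x,\xi)I(f,s-\zeta)(x,\zeta,\theta)$ is an amplitude of order $(l+l',m,m')$. Hence
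\begin{equation}\label{B}
\B(a,f,s):=I\big(a\,I(f,s-\zeta),\,\zeta\big)\in S_\sg^{l+l',m+m'},\qquad \B(a,\zeta^\alpha\zeta'^\beta f,s)=\B(D^\alpha_\xi a,D^\beta_{\xi'}f,s).
\end{equation}
If $f$ does not depend on $w$, Fourier inversion gives $\B(a,f,\zeta+\zeta')=a(x,\theta)f(x,\theta)$.

\section{Symbol calculus of pseudodifferential operators}

\subsection{Composition}

\begin{lem}\label{regular}
If $F\in\T^0$, every operator in $\Psi^\infty_\sg$ is continuous from $\Sc$ to $\Sc$.
\end{lem}

\begin{proof}
We have $\jb x\le C\jb{\psi(x,\zeta)}\jb\zeta^L$ and $\psi,\tau\in\OM$. So each function $x^\alpha\del^\nu_{x,\zeta}v_x(\zeta)$ is bounded by a power of $\jb\zeta$ times a seminorm of $v$. It remains to pair with $\wh a$ and its $x$-derivatives in (\ref{op}).
\end{proof}

The expansion below is of the local type found in \cite{Bokobza,Widom}. The content of the theorem is the global estimate of the remainder.

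\begin{thm}\label{compo}
Suppose $(T_p)$. Let $A=\Op(a)\in\Psi_\sg^{l,m}$ and $B=\Op(b)\in\Psi_\sg^{l',m'}$. Then $AB\in\Psi_\sg^{l+l',m+m'}$ and, for every $N\in\N$,
$$
\sg_0(AB)-\sum_{j<N}C_j(a,b)\in S_\sg^{\,l+l'-N\wedge p,\ m+m'-N},
$$
where $C_0(a,b)=ab$ and, in general,
$$
C_j(a,b):=\sum\frac{(2\pi i\theta)^\gamma}{\alpha!\,\beta!\,\gamma!}\,D_\theta^\alpha a(x,\theta)\ \del_\zeta^\alpha\del_{\zeta'}^\beta\Big(\rho^\gamma\,\Ad\tau(x,\zeta)\big[(D_\theta^\beta b)(\psi(x,\zeta),\theta)\big]\,\omega\Big)_{\zeta=\zeta'=0}.
$$
The sum is over the finitely many $\alpha,\beta,\gamma\in\N^n$ with $|\alpha|+|\beta|-|\gamma|=j$ and $|\gamma|\le|\alpha|\wedge|\beta|$.
\end{thm}

\begin{proof}
Put $f(x,w,\xi'):=\Ad\tau(x,\zeta)[b(\psi(x,\zeta),\xi')]\,\omega(x,w)$. By the proof of Lemma \ref{subst} $(i)$, $\del_w^\nu f$ is an amplitude of order $(l'-|\nu|\wedge p,m',0)$. Applying (\ref{op}) twice, with $y=\psi(x,\zeta)$,
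$$
ABv(x)=\int\wh a(x,\zeta)\Big(\int\Ad\tau(x,\zeta)\big[\wh b(y,\zeta')\big]\,\omega(x,w)\,v_x(r(x,w))\,d\zeta'\Big)d\zeta .
$$
For fixed $x$ the right side is bounded by $C\max_{|\beta|\le L}\sup_\eta\jb\eta^{-1}|\del^\beta v_x(\eta)|$. We may therefore insert $v_x(r)=\int e^{2\pi i\theta\cdot r}\wh{v_x}(\theta)d\theta$ and integrate in $\theta$ last. This gives $AB=\Op(\B(a,f,r))$, and the first assertion follows from (\ref{B}).

Let $N\ge1$, and write $\equiv$ for equality modulo $S_\sg^{l+l'-N\wedge p,\,m+m'-N}$.

\medskip\noindent\emph{Truncation.} The function $\rho\in\D_p$ vanishes to second order at $w=0$, and $|d_w^2\rho|\le C\jb x^{-\sg(1\wedge p)}\jb w^{L_0}$. As in \cite{Levy}, we cut off at a scale depending on $x$. Set
$$
\delta:=\frac{\sg(1\wedge p)}{L_0+1},\qquad \lambda:=\eps\jb x^\delta,\qquad \chi_1:=\chi(w/\lambda),\qquad \wt\rho:=\chi(w/2\lambda)\,\rho .
$$
Then $\chi_1,\wt\rho\in\T^0$ and $|d_w\wt\rho|\le C\eps\le1/2$ for $\eps$ small. So $r_t:=\zeta+\zeta'+t\wt\rho$ can be used in (\ref{B}), uniformly for $t\in[0,1]$, and $r_1=r$ on the support of $\chi_1$.

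We have $1-\chi_1\in\T^{-N\wedge p}$. Indeed this space is $\T^0$ if $\delta=0$, while if $\delta>0$ then $\jb x\le C\jb w^{1/\delta}$ on the support of $1-\chi_1$. Since $1-\chi_1$ vanishes near $w=0$, for every $K$ it is of the form $\sum_{|\nu|=K}w^\nu g_\nu$ with $g_\nu\in\T^{-N\wedge p}$. By (\ref{B}), the factor $\chi_1$ can thus be inserted or removed below at the cost of an element of $S_\sg^{l+l'-N\wedge p,-\infty}$. In particular $\B(a,f,r)\equiv\B(a,\chi_1f,r_1)$.

\medskip\noindent\emph{Expansion of the phase.} Apply Taylor's formula to $t\mapsto\B(a,\chi_1f,r_t)$. The remainder of order $N$ is an average over $t$ of linear combinations of $\theta^\gamma\B(a,\chi_1\rho^\gamma f,r_t)$, $|\gamma|=N$. For such $\gamma$ we have $\rho^\gamma=\sum_{|\nu|=2N}w^\nu g_\nu$ with $g_\nu\in\T^{-N(1\wedge p)}\subset\T^{-N\wedge p}$. By (\ref{B}) the remainder is $\equiv0$, so
$$
\sg_0(AB)\equiv\sum_{|\gamma|<N}\frac{(2\pi i\theta)^\gamma}{\gamma!}\,\B(a,\rho^\gamma f,\zeta+\zeta').
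$$

\noindent\emph{Expansion of the amplitude.} Since $\del_w^\nu\rho\in\T^{-(|\nu|-1)_+\wedge p}$, the Leibniz rule shows that $\del^\nu_w(\rho^\gamma f)$ has order $(l'-N\wedge p,m',0)$ when $|\nu|=N+|\gamma|$. By (\ref{B}) we may therefore replace $\rho^\gamma f$ by its Taylor polynomial in $w$ of degree $<N+|\gamma|$. The monomial $\zeta^\alpha\zeta'^\beta$ contributes the term $(\alpha,\beta,\gamma)$ of the statement. Its coefficient is zero unless $|\gamma|\le|\alpha|\wedge|\beta|$, because $\rho$ vanishes on $\{\zeta=0\}$ and on $\{\zeta'=0\}$. As $|\gamma|\le j$ in every term of $C_j$, we obtain exactly $\sum_{j<N}C_j(a,b)$.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{thm}\label{main}
Let $\psi$ be any $\OM$-linearization.

\noindent (i) The hypothesis $(T_0)$ holds if and only if, for all orders,

(a) the operators of $\Psi^\infty_\sg$ preserve $\Sc$, and $\Psi_\sg^{l,m}\Psi_\sg^{l',m'}\subset\Psi_\sg^{l+l',m+m'}$;

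(b) $[A,g]\in\Psi_\sg^{l+l'-1,m}$ for every $A\in\Psi_\sg^{l,m}$ and every scalar function $g(x)$ in $S^{l',0}_\sg$.

\noindent When $\sg=0$, (b) is a consequence of (a).

\noindent (ii) The hypothesis $(T_1)$ holds if and only if (a) holds and
\begin{equation}\label{leading}
\sg_0(AB)-\sg_0(A)\sg_0(B)\in S_\sg^{l+l'-1,\,m+m'-1}\qquad\text{for all }A\in\Psi_\sg^{l,m},\ B\in\Psi_\sg^{l',m'}.
\end{equation}

\noindent (iii) When $\sg>0$, $(T_1)$ holds if and only if $J-1$, $\omega-1$ and $\Ad\tau-1$ are in $\T^{-1}$.
\end{thm}

In particular $(T_0)$ and $(T_1)$ do not depend on the frame.

\begin{proof}
$(iii)$ The three conditions mean that $F\in\D_1$ and $\omega,\Ad\tau\in\T^0_1$. They imply $r\in\D_1$ by Lemma \ref{auto}.

$(i)$ Suppose $(T_0)$. Then (a) follows from Lemma \ref{regular} and Theorem \ref{compo}. The reduced kernel of $[\Op(a),g]$ is $\wh a\,(g(\psi)-g(x))$, and $g(\psi)-g(x)=\int_0^1dg(x+tF)F\,dt\in\T^{l'-1}$. Lemma \ref{osc} with $\Phi=\zeta$ gives (b). When $\sg=0$ the first order plays no role, so (a) implies (b).

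Conversely, suppose (a) and (b). Let $A_k\in\Psi_\sg^{0,-\infty}$ be the operator with the scalar reduced kernel $k(\zeta)$. We compose it with simple operators and use Lemma \ref{mult} with $\eps=0$.

\medskip\noindent\emph{Step 1: $F\in\T^0$.} By (b) applied to $A_k$, we have $g(\psi)-g(x)\in\T^{l'-1}$ for every scalar $g(x)$ in $S_\sg^{l',0}$. If $\sg=1$, take $g=x_j$.

If $\sg<1$, consider the diffeomorphism $\phi(x):=\jb x^{-\sg}x$ of $\R^n$. It satisfies $\del^\alpha\phi=O(\jb x^{-\sg|\alpha|})$ for $\alpha\ne0$, so $e^{i\phi_j}\in S_\sg^{0,0}$. With $H:=\phi(\psi)-\phi(x)$ we get $e^{iH_j}-1\in\T^{-1}$. Hence $d_\zeta H_j=-ie^{-iH_j}d_\zeta e^{iH_j}\in\T^{-1}$, and $H\in\T^{-1}$ since $H(x,0)=0$. Now
$$
F=\Big(\int_0^1d(\phi^{-1})\big(\phi(x)+tH\big)\,dt\Big)H .
$$
The matrix $(d\phi)^{-1}$ is in $\T^1$, and differentiation with respect to $u=\phi(x)$ preserves $\T^1$. So $d(\phi^{-1})(u)$ and all its derivatives are $O(\jb u^{\sg/(1-\sg)})$. As $\jb{\phi(x)+tH}\le C\jb x^{1-\sg}\jb\zeta^L$, the chain rule shows that the integral is in $\T^1$. Thus $F\in\T^0$.

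\medskip\noindent\emph{Step 2: $\Ad\tau\in\T^0$.} For a constant matrix $e$, the reduced kernel of $A_ke$ is $k\,\tau e\tau^{-1}$.

\medskip\noindent\emph{Step 3: first order operators.} We have $\nabla_j:=\Op(2\pi i\theta_j)=\del_j+\Gamma_j$, where $\Gamma_j(x):=\del_{\zeta_j}\tau(x,0)$ is anti-Hermitian. Put $U(x,y):=\tau(x,\bpsi(x,y))$. Define anti-Hermitian matrices $W_j(x,\zeta)$ and $V_j(x,\zeta)$ by
\begin{equation}\label{WV}
\del_{y_j}U=U\,\Gamma_j(y)-W_jU,\qquad \del_{x_j}U=-\Gamma_j(x)\,U+V_jU,\qquad y=\psi(x,\zeta).
\end{equation}
Let $X_j:=\sum_i(J^{-1})_{ij}\del_{\zeta_i}$. Then $(\nabla_jv)_x=X_jv_x+W_jv_x$, so the reduced kernel of $A_k\nabla_j$ is
$$
\mathcal L_jk:=-X_jk-(\operatorname{div}X_j)\,k+kW_j .
$$
Since $\mathcal L_j(\zeta_ik)-\zeta_i\mathcal L_jk=-(J^{-1})_{ij}k$, we get $J^{-1}\in\T^0$. The anti-Hermitian part of $\mathcal L_jk$ is $kW_j$, so $W_j\in\T^0$.

With respect to Lebesgue measure, the kernel of $A_k$ is $k_0U$, with the real function $k_0:=k(\bpsi)\det d_y\bpsi$. That of $\nabla_jA_k$ is $(\del_{x_j}k_0+k_0V_j)U$. The anti-Hermitian part of its reduced kernel is $kV_j$, so $V_j\in\T^0$.

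\medskip\noindent\emph{Step 4: $r$ is moderate.} For fixed $x$ and $z$, regard $y=\psi(x,\zeta)$, $\zeta'=\bpsi(y,z)$ and the unitary matrix $Y:=U(x,y)U(y,z)$ as functions of $\zeta$. The kernel of $A_{k_1}A_{k_2}$ with respect to Lebesgue measure is the continuous function
$$
\mathcal K(x,z)=\int k_1(\zeta)\,k_2(\zeta')\,\det J(y,\zeta')^{-1}\,Y\,d\zeta .
$$
By (\ref{decay}) and Step 3, $\jb\eta\mathcal K(x,\psi(x,\eta))$ is bounded for $x\in\R^n$ and $|\eta|\ge1$. It is a continuous bilinear function of $(k_1,k_2)$ for each $(x,\eta)$. The Banach--Steinhaus theorem for bilinear maps on Fr\'echet spaces gives
\begin{equation}\label{BS}
\jb\eta\,|\mathcal K(x,\psi(x,\eta))|\le C\|k_1\|_L\|k_2\|_L\qquad(|\eta|\ge1).
\end{equation}
We now bound $\mathcal K$ from below. We have $d\zeta'/d\zeta=-J(y,\zeta')^{-1}d_x\psi(y,\zeta')J(x,\zeta)$. The terms $\Gamma_j(y)$ cancel when $Y$ is differentiated by means of (\ref{WV}):
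$$
\del_{y_j}Y=-W_j(x,\zeta)\,Y+U(x,y)\,V_j(y,\zeta')\,U(y,z).
$$
Therefore
\begin{equation}\label{lip}
|d\zeta'/d\zeta|+|dY/d\zeta|\le C\jb{\zeta,\zeta'}^{L_1}.
\end{equation}
Given $(x,\zeta_0,\zeta_0')$, put $z:=\psi(\psi(x,\zeta_0),\zeta'_0)$, $R:=\jb{\zeta_0,\zeta_0'}$ and $\delta:=cR^{-L_1}$. If $c$ is small enough, (\ref{lip}) and a continuity argument give $|\zeta'-\zeta_0'|\le1$ and $|Y-Y(\zeta_0)|\le1/2$, in operator norm, for $|\zeta-\zeta_0|\le2\delta$. Take $k_1=\chi((\cdot-\zeta_0)/\delta)$ and $k_2=\chi(\cdot-\zeta_0')$. Then
$$
|\mathcal K(x,z)|\ge\frac12\int k_1(\zeta)\det J(y,\zeta')^{-1}d\zeta\ge cR^{-L},
$$
while the right side of (\ref{BS}) is bounded by a constant times a power of $R$. Hence $\eta=r(x,\zeta_0,\zeta_0')$ satisfies $\jb\eta\le CR^L$. By Lemma \ref{auto} $(i)$, $r\in\T^0$.

\medskip\noindent\emph{Step 5: $\omega\in\T^0$.} From $\omega=U(x,y)U(y,z)U(x,z)^{-1}$ and (\ref{WV}),
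$$
\del_{z_j}\omega=-\Ad\tau(x,\zeta)[W_j(y,\zeta')]\,\omega+\omega\,W_j(x,r).
$$
As $\del_{\zeta'_i}=\sum_jJ_{ji}(y,\zeta')\del_{z_j}$, this reads
\begin{equation}\label{ode}
\del_{\zeta_i'}\omega=Q_i\,\omega+\omega\,Q_i',\qquad\omega|_{\zeta'=0}=1,
\end{equation}
with anti-Hermitian $Q_i,Q_i'\in\T^0$. Along $t\mapsto(x,\zeta,t\zeta')$ this is a linear differential equation whose flow is isometric. For $(\alpha,\beta)\ne0$, the function $\del_x^\alpha\del_\zeta^\beta\omega$ solves the same equation with zero initial value and a source made of lower derivatives of $\omega$ multiplied by the complementary derivatives of the coefficients. Duhamel's formula and induction give $|\del_x^\alpha\del_\zeta^\beta\omega|\le C\jb x^{-\sg|\alpha|}\jb w^L$. The derivatives involving $\zeta'$ are then estimated from (\ref{ode}). This proves $(T_0)$.

\medskip
$(ii)$ The direct implication is Theorem \ref{compo} with $N=1$. Conversely, (\ref{leading}) implies (b), so $(T_0)$ holds. If $\sg=0$ this is $(T_1)$. Let $\sg>0$, and apply (\ref{leading}) to $A_ke$ and $A_k\nabla_j$. It shows that $k(\tau e\tau^{-1}-e)$ and $\mathcal L_jk+\del_jk$ are reduced kernels of elements of $\Psi_\sg^{-1,-\infty}$. As in Steps 2 and 3, we get that $\Ad\tau-1$, $J^{-1}-1$ and $W_j$ are in $\T^{-1}$. Then $J-1=J(1-J^{-1})\in\T^{-1}$. Moreover $Q_i,Q_i'\in\T^{-1}$, so $\omega-1\in\T^{-1}$ by (\ref{ode}). We conclude by $(iii)$.
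\end{proof}

\begin{rem}
The condition on $\omega$ cannot be replaced by $\tau\in\T^0$. Take $\sg=0$, $d=1$, $\psi=x+\zeta$, and let $\tau$ be the transport along segments for a magnetic potential in $\OM$. The argument of $\omega$ is, up to sign, the flux through the triangle $xyz$. So $(T_0)$ says that the field and all its derivatives are bounded, which is the hypothesis of the magnetic calculus of \cite{IMP}. The potential itself may be unbounded.
\end{rem}

\subsection{Adjoints}

\begin{prop}\label{adj}
Suppose $(T_0)$. The spaces $\Psi_\sg^{l,m}$ are all stable under the formal adjoint in $L^2(d\mu)$ if and only if $\iota$ is moderate. This is the case if $\sg>0$ and $(T_1)$ holds, and also for every $S_\sg$-linearization.
\end{prop}

\begin{proof}
Let $y=\psi(x,\zeta)$. Exchange the variables in the kernel of $A=\Op(a)$ and use $\omega(x,\zeta,\iota)=\tau(x,\zeta)\tau(y,\iota)$. The reduced kernel of $A^\dag$ is found to be
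\begin{equation}\label{adjk}
g\ \omega(x,\zeta,\iota)^{-1}\Ad\tau(x,\zeta)\big[\wh a(y,\iota)^*\big],\qquad g:=\frac{\mu(y)\det J(x,\zeta)}{\mu(x)\det J(y,\iota)} .
\end{equation}
Note that $\Upsilon:(x,\zeta)\mapsto(y,\iota)$ is an involution, and that $g\ge c\jb\zeta^{-L}\jb\iota^{-L}$.

If $A_k^\dag\in\Psi_\sg^{0,-\infty}$ for all $k$, then $\jb\zeta\jb\iota^{-L}k(\iota)$ is bounded for all $k$. The Banach--Steinhaus theorem and the choice $k=\chi(\cdot-\iota)$ give $\jb\zeta\le C\jb\iota^{L}$. Composing with $\Upsilon$, we see that $\iota$ is moderate.

Conversely, if $\iota$ is moderate then $\iota\in\T^0$ by Lemma \ref{subst} $(ii)$. Since $\iota(x,0)=0$ and $d_\zeta\iota(x,0)=-1$, we can write $\iota=-Z\zeta$ with $Z\in\T^0$ and $|Z-1|\le1/2$ for $|\zeta|\le2\eps$. There we use Kuranishi's substitution
$$
\wh a(y,\iota)^*=\int e^{-2\pi i\xi\cdot\zeta}\,a(y,{}^tZ^{-1}\xi)^*\,\det Z^{-1}\,d\xi .
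$$
It shows that (\ref{adjk}) multiplied by $\chi(\zeta/\eps)$ equals $\int e^{-2\pi i\xi\cdot\zeta}f\,d\xi$ for an amplitude $f$ of order $(l,m,0)$. This is the reduced kernel of $\Op(I(f,\zeta))\in\Psi^{l,m}_\sg$. Next, $\zeta=\iota(y,\iota)$ gives $|\zeta|\le C|\iota|\jb\iota^L$. So on $\{|\zeta|\ge\eps\}$, $|\iota|$ is bounded below by a constant times a positive power of $\jb\zeta$. By (\ref{decay}), the remaining part of (\ref{adjk}) defines an element of $\Psi_\sg^{l,-\infty}$.

The last assertion follows from Lemma \ref{auto} $(ii)$ and from the boundedness of $P$.
\end{proof}

\subsection{Comparison with the standard calculus and $L^q$-continuity}

\begin{prop}\label{std}
(i) If $F,\tau\in\T^0$ and $J^{-1}$ is moderate, then $\Psi^{l,m}_\sg\subset\Psi^{l,m}_{\sg,std}$.

\noindent (ii) Equality holds for all $l,m$ if and only if $F,G,\tau\in\T^0$.
\end{prop}

\begin{proof}
$(i)$ Insert $v(\psi)=\int e^{2\pi i\theta\cdot(x+F)}\wh v(\theta)d\theta$ in (\ref{op}). The standard symbol of $\Op(a)$ is $I(a\tau,F)$, which is in $S_\sg^{l,m}$ by Lemma \ref{osc}.

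$(ii)$ If $F,G,\tau\in\T^0$, then $F$ and $G$ are phases, being inverse to each other. The standard operator with symbol $a$ is
$$
\int\wh a(x,h)\,v(x+h)\,dh=\int\wh a(x,h)\,\tau(x,G)^{-1}v_x(G)\,dh ,
$$
which is $\Op\big(I(a\,\tau(x,G)^{-1},G)\big)v(x)$. With $(i)$, this gives equality.

Conversely, the standard classes satisfy (a) and (b) of Theorem \ref{main}, so equality implies $(T_0)$. The operator $v\mapsto\int k(h)v(x+h)dh$ has reduced kernel $k(F)\det J\,\tau^{-1}$. Hence $\jb\zeta k(F)$ is bounded for all $k$, and the Banach--Steinhaus theorem gives $\jb\zeta\le C\jb F^L$. So $G$ is moderate, and $G\in\T^0$ by Lemma \ref{subst} $(ii)$. By the first part, the pair $(\psi,1)$ also defines the standard classes. Thus $k\tau^{-1}$ is the reduced kernel of an element of $\Psi_\sg^{0,-\infty}$ for all $k$, and $\tau\in\T^0$ by Lemma \ref{mult}.
\end{proof}

\begin{thm}\label{Ssigma}
Let $\psi$ be any $S_\sg$-linearization.

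\noindent (i) If $\sg>0$, then $\Psi_\sg^\infty$ is a $*$-algebra of continuous operators on $\Sc$, and $\Psi^{l,m}_\sg=\Psi^{l,m}_{\sg,std}$ in every frame. For $a\in S_\sg^{l,m}$, $b\in S_\sg^{l',m'}$ and $N\in\N$,
\begin{equation}\label{full}
\sg_0\big(\Op(a)\Op(b)\big)-\sum_{j<N}C_j(a,b)\in S_\sg^{\,l+l'-N,\ m+m'-N}.
\end{equation}

\noindent (ii) If $\sg=0$, then $\Psi_0^\infty$ is stable under composition if and only if (\ref{two}) holds. In this case it is a $*$-algebra and (\ref{full}) is valid.

\noindent (iii) For every $\sg\in[0,1]$ and $1<q<\infty$, the operators of $\Psi_\sg^{0,0}$ are bounded on $L^q(M;E,d\mu)$.
\end{thm}

\begin{proof}
Definition \ref{defS} gives $F\in\D_\infty$ and $\tau\in\T^0_\infty$.

$(i)$ We have $J-1\in\T^{-1}$. By Lemma \ref{auto}, $(T_\infty)$ holds and $G$ is moderate, hence in $\T^0$ by Lemma \ref{subst} $(ii)$. Apply Lemma \ref{regular}, Theorem \ref{compo} and Propositions \ref{adj} and \ref{std}.

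$(ii)$ If (\ref{two}) holds, so does $(T_\infty)$ by Lemma \ref{auto} $(i)$, and we apply Theorem \ref{compo} and Proposition \ref{adj}.

Conversely, suppose that $\Psi_0^\infty$ is stable under composition, with no information on the orders. Choose $\eps>0$ such that $|J-1|\le1/2$ for $|\zeta|\le\eps$. The reduced kernel $\mathcal L_jk$ of Step 3 above satisfies (\ref{decay}) for this $\eps$. Lemma \ref{mult} then shows that $J^{-1}$ is moderate on $\{|\zeta|\ge\eps\}$, hence everywhere. Since $F,\tau\in\T^0$, the estimate (\ref{lip}) now follows directly from the chain rule. The rest of Step 4 uses (\ref{decay}) only with $\eps=1$, so it applies and $r$ is moderate.

$(iii)$ We may assume $\sg=0$, and replace $d\mu$ by $dx$. Split $\Op(a)=A'+A''$ by multiplying the reduced kernel by $\chi(\zeta/\eps)$ and by $1-\chi(\zeta/\eps)$.

For $\eps$ small, $\wt F:=\zeta+\chi(\zeta/2\eps)(F-\zeta)$ satisfies $|d_\zeta\wt F-1|\le1/2$. It is thus a phase, equal to $F$ for $|\zeta|\le2\eps$. So $A'$ has the standard symbol $I(\chi(\zeta/\eps)\,a\tau,\wt F)$, which is in the H\"ormander class $S^0_{1,0}$. Operators with such symbols are bounded on $L^q$ for $1<q<\infty$ \cite[Chapter VI]{Stein}.

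By (\ref{decay}), $|A''v(x)|\le C_K\int\jb\zeta^{-K}|v(\psi(x,\zeta))|d\zeta$ for every $K$. We have no lower bound for $\det J$, so we change both variables at once, by the involution $\Upsilon(x,\zeta)=(\psi(x,\zeta),-P(x,\zeta)\zeta)=:(y,\eta)$. Since $P$ and $P^{-1}$ are bounded, $\jb\eta$ and $\jb\zeta$ are comparable. Moreover $|\det d\Upsilon(y,\eta)|\le C\jb\eta^L$. For $K>n+L$, H\"older's inequality gives
$$
\|A''v\|_q^q\le C\iint\jb\zeta^{-K}|v(\psi(x,\zeta))|^q\,dx\,d\zeta\le C\iint\jb\eta^{L-K}|v(y)|^q\,dy\,d\eta\le C\|v\|_q^q .
$$
This completes the proof.
\end{proof}

\section{Examples}

In sections 5.1 and 5.2, $M$ is a Euclidean space with its usual exponential map and density, $E$ is the trivial line bundle and $\tau=1$.

\subsection{A connection for which composition fails}

\begin{prop}
There is a torsion-free connection on $\R^3$ whose exponential map is an $S_0$-linearization and for which $\Psi_0^\infty$ is not stable under composition.
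\end{prop}

\begin{proof}
Consider the spiral $\gamma(u):=(2+\arctan u)e^{iu}$. All its derivatives are bounded, and $|\gamma'|\ge2-\pi/2$. On $\R\times\C$, with coordinates $(u,y)$, take the connection for which the vector fields $(1,0)$, $(0,\gamma'(u))$ and $(0,i\gamma'(u))$ are parallel. Its symmetric part is torsion-free and has the same geodesics. The exponential map is
$$
\psi\big((u,y),(s,\eta)\big)=\big(u+s,\ y+e(u,s)\,\eta\big),\qquad e(u,s):=\frac1{\gamma'(u)}\int_0^1\gamma'(u+ts)\,dt .
$$
All derivatives of $e$ are bounded. From $|\gamma(u+s)-\gamma(u)|\ge|\arctan(u+s)-\arctan u|$ we get $|e(u,s)|\ge c\jb{u,s}^{-2}$. So each $\psi((u,y),\cdot)$ is a diffeomorphism, and $\bpsi\in\OM$. Definition \ref{defS} is satisfied with $P=\operatorname{diag}(1,\gamma'(u+s)/\gamma'(u))$.

However $\det J=|e|^2$, and $e(u,2\pi)\to0$ as $u\to\infty$. So $J^{-1}$ is not moderate, and Theorem \ref{Ssigma} $(ii)$ applies.
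\end{proof}

\subsection{A family of linearizations on the line}

\begin{lem}\label{line}
Let $\Theta(t,\zeta)$ be a smooth real function on $\R^2$, odd in $\zeta$, whose derivatives of positive order are bounded. Suppose that
$$
|\del_t\Theta|\le1,\qquad\del_\zeta\Theta(t,0)=1,\qquad\del_\zeta\Theta\ge c\jb{t,\zeta}^{-2},\qquad|\zeta|\le C\jb{t,\Theta}.
$$
Then $\psi(t-\Theta/2,\zeta):=t+\Theta/2$ defines an $S_0$-linearization of $\R$, and $J=\del_\zeta\Theta/(1-\del_t\Theta/2)$.
\end{lem}

\begin{proof}
The equation $x=t-\Theta(t,\zeta)/2$ has a unique solution $t(x,\zeta)$, whose derivatives of positive order are bounded, and $\psi=2t-x$. This gives Definition \ref{defS} $(i)$ and the formula for $J$. The number $\bpsi(x,y)$ is the unique solution $\zeta$ of $\Theta((x+y)/2,\zeta)=y-x$. It is in $\OM$ by the last two hypotheses. It is antisymmetric in $(x,y)$, so we can take $P=1$.
\end{proof}

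\begin{prop}
There exist on $\R$

\noindent (i) a map which is an $S_\sg$-linearization for all $\sg$ and satisfies neither $(C_\sg)$ nor $(H_V)$;

\noindent (ii) an $S_0$-linearization with $r$ moderate and $J^{-1}$ not moderate;

\noindent (iii) an $S_0$-linearization with $J^{-1}$ moderate and $r$ not moderate;

\noindent (iv) an $S_0$-linearization for which $\Psi^\infty_0$ is a proper $*$-subalgebra of the standard algebra.
\end{prop}

\begin{proof}
Each function $\Theta$ below satisfies the hypotheses of Lemma \ref{line} when $\eps>0$ is small.

$(i)$ Take $\Theta=\zeta-\chi(\eps t)\int_0^\zeta s^2\jb s^{-2}\cos s\,ds$. The integral is bounded by $3$. We have $\del_\zeta\Theta\ge\jb\zeta^{-2}$, with equality for $t=0$ and $\zeta\in2\pi\mathbb Z$, so $J^{-1}$ is unbounded. Since $\psi=x+\zeta$ outside a region $\jb x\le C\jb\zeta$, Definition \ref{defS} holds for every $\sg$ with $\kappa=1$.

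$(ii)$ Take $\Theta=\zeta-(1-\jb t^{-1})\int_0^\zeta\chi(4|s|-4)\,ds$. Then $|F-\zeta|\le1$, so $r$ is moderate. But $\del_\zeta\Theta(t,1)=\jb t^{-1}$.

$(iii)$ Put $\Theta_0:=\eps\zeta\,(1-\chi(\zeta/\jb t))$ and take $\Theta=\arctan\zeta+\Theta_0$. Then $\del_\zeta\Theta\ge\jb\zeta^{-2}$, so $J^{-1}$ is moderate. We have $\psi(x,1)=x+\pi/4$ for all $x$. Since $|\Theta|<\pi/2$ for $|\zeta|\le\jb t$, we get $r(x,1,1)=\bpsi(x,x+\pi/2)>\jb{x+\pi/4}$.

$(iv)$ Take $\Theta=\argsh\zeta+\Theta_0$. Again $J^{-1}$ is moderate. Put $\ell(x,y):=\min\big(|x-y|,\log(2+|x|+|y|)\big)$. For $\zeta=\bpsi(x,y)$ we have
$$
\log\jb\zeta-C\le\ell(x,y)\le\log\jb\zeta+C .
$$
The first inequality follows from $\argsh|\zeta|\le|x-y|$ and $|\zeta|\le C\jb{t,\Theta}$. For the second, either $|\zeta|\le\jb t$ and $|x-y|=\argsh|\zeta|$, or $|x|+|y|\le C|\zeta|$.

Moreover $\ell(x,z)\le2\ell(x,y)+2\ell(y,z)$. This is clear if both minima on the right are attained by the distance. If, say, $\ell(x,y)=\log(2+|x|+|y|)$, it follows from $\ell(x,z)\le\log(2+|x|)+\log(2+|z|)$ and $\log(2+|z|)\le\log(2+|y|)+\ell(y,z)$.

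So (\ref{two}) holds, and $\Psi_0^\infty$ is a $*$-subalgebra of the standard algebra by Theorem \ref{Ssigma} $(ii)$ and Proposition \ref{std} $(i)$. It does not contain the convolution by $e^{-\jb h}$. Indeed the reduced kernel $e^{-\jb F}J$ of that operator is comparable to $\jb\zeta^{-2}$ for $|\zeta|\le\jb t$, which contradicts (\ref{decay}).
\end{proof}

\subsection{Riemannian linearizations}

The failure seen in section 5.1 does not occur for metrics comparable to the Euclidean one with curvature bounded below. The lower bound on Jacobi fields used here is classical (see Eschenburg and O'Sullivan \cite{EOS}), and we include its short proof.

\begin{prop}
Suppose that an $S_0$-linearization is the exponential map of a Riemannian metric which has sectional curvature bounded below and is uniformly equivalent to the Euclidean metric of the frame. Then (\ref{two}) holds, so $\Psi^\infty_0$ is a $*$-algebra.
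\end{prop}

\begin{proof}
The Riemannian length of $\bpsi(x,y)$ is the distance from $x$ to $y$, so $r$ is moderate. For some $\eps>0$, $J^{-1}$ is bounded at vectors of length at most $\eps$.

Along a unit speed geodesic there are no conjugate points, so the index form $\mathcal I$ is nonnegative on compactly supported normal fields. We trivialize these by parallel transport. Let $Y$ be a normal Jacobi field with $Y(0)=0$ and $|Y'(0)|=1$, and let $t\ge\eps$. Let $Z$ be equal to $Y$ on $[0,t]$, decrease linearly to $0$ on $[t,t+\eps]$, and vanish elsewhere. Comparing $Y$ with a field that is linear on $[t-\eps,t]$ and zero before, the index lemma gives $\mathcal I(Z,Z)\le C|Y(t)|^2$. For $Z_0(s):=(1-|s|/\eps)_+Y'(0)$ we have $\mathcal I(Z,Z_0)=-1$ and $\mathcal I(Z_0,Z_0)\le C$. The Cauchy--Schwarz inequality yields $|Y(t)|\ge c$. With the Gauss lemma, this gives $|J^{-1}|\le C\jb\zeta$.
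\end{proof}

\section{Conclusion}

On the whole class of linearizations for which the quantization of \cite{Levy} is defined, the symbol calculus is equivalent to the condition $(T_1)$. For $S_\sg$-linearizations this condition is automatic when $\sg>0$ and reduces to (\ref{two}) when $\sg=0$, while $L^q$-continuity needs no condition. In particular the hyperbolic plane, which has an $S_1$-bounded geometry by \cite[Section 5.2]{Levy}, carries a single algebra $\Psi_1^\infty$ of scalar operators, the same for all its $S_1$-linearizations.

One question is not settled here. For $\sg>0$, Theorem \ref{main} $(i)$ uses the commutator property (b), which is a consequence of the symbol calculus. We have not described the $\OM$-linearizations, necessarily not of class $S_\sg$, that might give an algebra without this property.

\end{document}
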